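\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\poly}{\mathrm{poly}}

\title{Meeting the Generalized Singleton Bound in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a code achieve the optimal trade-off between rate, decoding radius and list
size, with no slack, and still be encoded and decoded in linear time? We show
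that it can. For every fixed list size $L$, every fixed $R<1$ and all $k\le Rn$,
we obtain $\F_2$-linear codes that map $k$ symbols to $n$ symbols and satisfy:
\begin{enumerate}
\item \emph{Optimality}: every Hamming ball of radius $\frac{L}{L+1}(n-k)$
contains at most $L$ codewords. This meets the generalized Singleton bound.
\item \emph{Linear time}: encoding takes $O(1)$ XOR gates per bit, and a
deterministic algorithm lists the codewords in any such ball in linear time.
\end{enumerate}
Symbols have $\poly(n)$ bits, and $\Omega(n)$ bits are known to be necessary at
constant rate once $L\ge2$. The codes are sampled in polynomial time with failure
probability at most $2^{-n}$. Along the way, we show that higher-order MDS codes
of every fixed order can be encoded by arithmetic circuits of linear size.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study codes that are optimal in two senses at once. Algebraic constructions
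give the best possible list-decoding parameters, and graph-based constructions
give the best possible running times. Does one have to give up a little of the
first to get the second?

To state the question precisely, define an \emph{encoder of width $a$} over a
field $F$ to be a linear map $G:F^{ka}\to(F^a)^n$. It has $n$ symbols and rate
$k/n$. We write $\Delta$ for the Hamming distance, counted in symbols.

\begin{definition}[$L$-MDS codes \cite{Rot22,BGM23}]\label{def:lmds}
An encoder $G$ is \emph{$L$-MDS} if for all $1\le\ell\le L$, all distinct
messages $m_0,\dots,m_\ell$ and all words $y$,
\[\sum_{j=0}^{\ell}\Delta(G(m_j),y)>\ell(n-k).\]
\end{definition}

For $L=1$ this is the usual MDS property, and our interest is in $L\ge2$. An
$L$-MDS code has at most $L$ codewords in any ball of radius
\[e:=\Big\lfloor\tfrac{L}{L+1}(n-k)\Big\rfloor.\]
The \emph{generalized Singleton bound} of Shangguan and Tamo \cite{ST20} says that
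this is optimal up to rounding: over an alphabet of size greater than $L$, list
size $L$ at radius $e'$ forces $\lfloor(L+1)e'/L\rfloor\le n-k$.

\paragraph{Large Alphabets are Necessary.}
For $L\ge2$ and constant rate, a code with list size $L$ at radius $e$ needs
symbols of $\Omega(n)$ bits \cite{BDG24,AGL24a}. Linear time therefore has to mean
linear in the number of bits of a codeword. In particular, we cannot treat a
multiplication of two symbols as one step.

\paragraph{Optimal Codes without Linear Time.}
Brakensiek, Gopi and Makam \cite{BGM23} proved that Reed--Solomon codes with
random evaluation points in an exponentially large field are $L$-MDS. No
linear-size encoder is known for these codes, even if field operations have unit
cost. For $L=1$, random weights on a superconcentrator give an encoder with $O(n)$
field operations \cite{Val77,Li23}. That argument does not cover larger lists, and
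it gives no algorithm for correcting errors.

\paragraph{Fast Codes without Optimality.}
Spielman \cite{Spi96} gave good codes with linear-time encoding and decoding, and
Guruswami and Indyk \cite{GI05}, building on \cite{AEL95}, brought such codes
within $\varepsilon$ of the Singleton bound. For lists of size $L$, folded
Reed--Solomon codes \cite{GR08,CZ25} and expander-based codes \cite{JMST25} reach
radius $e-\varepsilon n$. Both families have near-linear-time list decoders
\cite{GHKS24,ST25}; see also \cite{FRW26}. In these results the cost per bit grows
as $\varepsilon$ shrinks, and reaching radius $e$ would need $\varepsilon<1/n$.

\paragraph{Challenges.}
There are two obstacles. First, the $L$-MDS property requires $2^{\Theta(n)}$
matrices to have full rank. A union bound handles this for uniformly random field
elements, but these are not known to have linear-size multiplication circuits.
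Second, expander decoders rely on parity checks of low weight, and every nonzero
parity check of an MDS code involves more than $k$ symbols.

\subsection{Our Results}

Throughout, $L\ge1$ and $R<1$ are fixed, and all constants and exponents may depend
on them. Our main theorem answers the question above.

\begin{theorem}[Linear-time $L$-MDS codes]\label{thm:main}
There is a randomized $\poly(n)$-time algorithm that, given $1\le k\le Rn$, outputs
an $\F_2$-linear encoder $C:\F_2^{kb}\to(\F_2^b)^n$ with $b=\poly(n)$. With
probability at least $1-2^{-n}$:
\begin{enumerate}
\item $C$ is $L$-MDS.
\item $C$ is computed by a circuit of $O(nb)$ two-input XOR gates.
\item A deterministic algorithm, given any $y\in(\F_2^b)^n$, lists the at most $L$
messages $m$ with $\Delta(C(m),y)\le e$. It uses $O(nb/\log n)$ operations on words
of $O(\log n)$ bits.
\end{enumerate}
\end{theorem}

Thus decoding takes linear time even on a RAM that charges for every bit of every
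word. To our knowledge, no linear-time encoder or decoder was known for a family of
constant-rate $L$-MDS codes with $L\ge2$. The first step of the proof gives an
analogue of Valiant's theorem for scalar codes, in every characteristic.

\begin{theorem}[Linear-size arithmetic circuits]\label{thm:scalar}
There is a constant $c=c(L)$ such that for all $1\le k\le n$ and every field $F$
with $|F|\ge2^{cn}$, some $L$-MDS encoder $F^k\to F^n$ is computed by $O(n)$
additions and multiplications by constants.
\end{theorem}

\begin{remark}
The codes are not explicit. Randomness is used once, to choose the code, and we do
not know how to verify the choice in polynomial time. The exponent in $b=\poly(n)$
is large, so there is also a polynomial gap to the lower bound on the symbol length.
\end{remark}

\subsection{Technical Overview}

\begin{itemize}
\item \textbf{Idea 1: Bad lists split into pieces of constant size.}
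A violation of Definition~\ref{def:lmds} is described by the pattern of codewords
that agree at each position. By Gordan's lemma, every relevant pattern is a
disjoint union of patterns from a fixed finite set. So each single pattern is ruled
out by a direct sum of codes of constant length. A constant number of
superconcentrators can route all these direct sums, and generic weights on that
network rule out all patterns together.

\item \textbf{Idea 2: Cheap weights and a low-rank repair.}
We draw the weights from a small set of field elements that act as cyclic shifts. A
pattern now survives with probability $1/\poly(n)$, which is too large for a union
bound. However, among many independent copies of the network, each pattern survives
in only $O(n)$ copies. We compress all copies with a sparse matrix, apply a small
random matrix, and add the result back. A theorem on noncommutative rank shows that
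this repairs the failing copies, wherever they are.

\item \textbf{Idea 3: Combining two codes over an extension field.}
Let $G_1$ be the resulting encoder, and let $G_0$ be a decodable encoder of the same
rate. We use $G_0+\xi G_1$, where $\xi$ has large degree over the base field. The
powers of $\xi$ are linearly independent, so $G_0$ cannot cancel a nonzero minor
that comes from $G_1$, and the sum is $L$-MDS. Independence over a subfield is used
in a similar way in \cite{ADGMSW26} to prevent cancellation in sparse combinations
of columns.

\item \textbf{Idea 4: Side information at no cost in rate.}
Read one power of $\xi$ at a time, a codeword of $G_0+\xi G_1$ is a sequence of
$G_0$-codewords, each masked by the previous block of the message. The first is
masked by the last block. We piggyback that block, in the sense of \cite{RSR17}, on
a comparatively tiny folded Reed--Solomon code that is itself $L$-MDS. The decoder
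lists the candidates for it and then removes the masks in order.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:prelims} collects the tools we cite, and Section~\ref{sec:char}
restates the $L$-MDS property as a rank condition. Section~\ref{sec:enc} builds the
encoders and proves Theorem~\ref{thm:scalar}. Section~\ref{sec:dec} makes them
decodable and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

A circuit for a code with $n$ symbols of $b$ bits has \emph{linear size} if it
consists of $O(nb)$ XOR gates. To \emph{interleave} codes is to encode independent
messages and concatenate the $i$-th symbols, for each $i$. We use the
Schwartz--Zippel lemma freely: a nonzero polynomial of degree $\delta$ vanishes with
probability at most $\delta/|S|$ when its variables are independent and uniform in
$S$.

\subsection{Algebraic Tools}

\begin{theorem}[\cite{BGM23}]\label{thm:bgm}
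Let $1\le k\le n$, and let $z_1,\dots,z_n$ be algebraically independent over any
field. The Reed--Solomon code of dimension $k$ with these evaluation points is
$L$-MDS for every $L$.
\end{theorem}

\begin{theorem}[\cite{DM17,IQS18}]\label{thm:nc}
Let $A_0,\dots,A_p:\cX\to\cY$ be linear maps between finite-dimensional spaces over
an algebraically closed field. Suppose $\dim\sum_iA_i(\cU)\ge\dim\cU$ for all
subspaces $\cU\subseteq\cX$. Then for every $h\ge\dim\cY$ there are $h\times h$
matrices $\Gamma_i$ such that $I_h\otimes A_0+\sum_{i\ge1}\Gamma_i\otimes A_i$ is
injective.
\end{theorem}

The cited form has $\dim\cX=\dim\cY$ and a matrix $\Gamma_0$ in place of $I_h$. To
reduce to it, pad $\cX$ with extra coordinates and add all maps that depend only on
them. A generic $\Gamma_0$ is invertible, so it can be divided out.

\paragraph{Fields with cheap multipliers.}
As is common for array codes \cite{BR93}, we compute with cyclic shifts. For each
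$j\ge0$, the ring
\[K_j=\F_2[x]/(x^{2\cdot3^j}+x^{3^j}+1)\]
is a field of degree $f=2\cdot3^j$, and $x$ has order $3^{j+1}>f$ in it.
Multiplication by a power of $x$ is a cyclic shift followed by a reduction, and costs
at most $f$ XORs. The fields form a tower: $K_{j+i}=K_j[\xi]/(\xi^B-x)$ with
$B=3^i$. An element of a smaller field of the tower, of degree $f_0$, is a sum of at
most $f_0$ powers of $x$. Multiplying by it costs $O(f_0f)$ XORs.

\subsection{Superconcentrators and Expanders}

An \emph{$n$-superconcentrator} is a directed acyclic graph with $n$ inputs and $n$
outputs, in which any $u$ inputs are joined to any $u$ outputs by $u$
vertex-disjoint paths. Explicit ones with $O(n)$ edges exist \cite{GG81}.

\begin{lemma}[Expander matrices \cite{CRVW02,SS96}]\label{lem:exp}
For every large enough power of two $T$ there are constants $D\le T^{1/8}$ and
$\beta\in(0,1)$ as follows. For every large enough power of two $N$, one can
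construct in polynomial time a matrix $H\in\F_2^{(N/T)\times N}$ with at most $D$
ones per column, such that:
\begin{enumerate}
\item Any $\beta N$ specified entries of a vector $u$ can be computed from $Hu$ and
the other entries by $O(N)$ XORs, and this circuit can be found in polynomial time.
\item Any $u$ of weight at most $\beta N$ can be recovered from $Hu$ in polynomial
time.
\end{enumerate}
\end{lemma}

Here $H$ is the adjacency matrix of a lossless expander of degree polylogarithmic in
$T$ (see also \cite{Gol24}). The two items are the peeling and bit-flipping
decoders. Both remain valid if columns of $H$ are deleted.

\begin{lemma}[Sparse compression]\label{lem:V}
For every $\sigma\ge2$ one can construct in time $\poly(\sigma)$ a matrix
$V\in\F_2^{r\times t}$, with $\sigma^2\le r=O(\sigma^2)$ and $t=r^5$, in which any
$\sigma$ columns are linearly independent. Both $V$ and $V^\top$ are computed by
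$O(t)$ XORs.
\end{lemma}

\begin{proof}
Take $r=T^j=O(\sigma^2)$ large enough for Lemma~\ref{lem:exp} and at least
$(\sigma/\beta)^2$. Let $V$ be the product of $4j$ expander matrices that reduce the
length from $r^5$ to $r$. Their sizes decrease geometrically, which gives the circuit
bounds. A nonzero vector of weight at most $\sigma$ has weight at most
$\sigma D^{4j}\le\sigma\sqrt r\le\beta r$ at every stage, so it never becomes zero.
\end{proof}

These columns remain independent over every extension of $\F_2$.

\section{Characterizing the \texorpdfstring{$L$}{L}-MDS Property}\label{sec:char}

We use the hypergraph description of bad lists from \cite{GLSTW21,AGL24b}. We include
its proof because we need it for arbitrary width.

A \emph{pattern} is a sequence $E=(E_1,\dots,E_n)$ of nonempty subsets of
$\{0,\dots,\ell\}$, where $1\le\ell\le L$. For a partition $\cP$ of
$\{0,\dots,\ell\}$, let $\cP(S)$ be the number of parts that meet $S$. The pattern is
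\emph{$k$-connected} if
\begin{equation}\label{eq:conn}
\sum_{i=1}^n\big(\cP(E_i)-1\big)\ge k\,(|\cP|-1)\qquad\text{for every partition }\cP.
\end{equation}
A \emph{solution} of $E$ is a tuple of messages $(m_0,\dots,m_\ell)$ such that, for
each $i$, the symbol $G(m_j)_i$ is the same for all $j\in E_i$. We say that $G$
\emph{avoids} $E$ if all solutions have $m_0=\dots=m_\ell$.

\begin{proposition}\label{prop:char}
An encoder is $L$-MDS if and only if it avoids every $k$-connected pattern.
\end{proposition}

\begin{proof}
Suppose a $k$-connected pattern has a solution with $p+1\ge2$ distinct messages. Let
$\cP$ group the equal messages, and let $y_i$ be the common symbol on $E_i$. By
\eqref{eq:conn}, the distinct messages have total agreement at least
$\sum_i\cP(E_i)\ge n+kp$ with $y$. Their total distance from $y$ is then at most
$p(n-k)$, so the encoder is not $L$-MDS.

Conversely, take a violation of Definition~\ref{def:lmds} with $\ell$ minimal. Put
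$E_i=\{j:G(m_j)_i=y_i\}$. By changing $y$ we may assume that every $E_i$ is nonempty.
For a nonempty set $J$ of indices, let $\mu(J)=\sum_i\max(|E_i\cap J|-1,0)$. The
violation says that $\mu(\{0,\dots,\ell\})\ge k\ell$. The messages indexed by $J$ have
total agreement at least $n+\mu(J)$ with a suitable word. So minimality gives
$\mu(J)\le k(|J|-1)$ for every proper $J$. For a partition with at least two parts,
\[\sum_i\big(\cP(E_i)-1\big)=\mu(\{0,\dots,\ell\})-\sum_{J\in\cP}\mu(J)\ge k(|\cP|-1).\]
Hence $E$ is $k$-connected, and it is not avoided.
\end{proof}

By linearity we may fix $m_0=0$. The solutions then form the kernel of a matrix
$M_E(G)$ with $\ell ka$ columns, which depends linearly on $G$. Thus $G$ avoids $E$
exactly when $M_E(G)$ has full column rank. This gives two closure properties.

\begin{observation}\label{obs:closure}
An $L$-MDS encoder remains $L$-MDS over any extension field. If $G$ and $G'$ are
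$L$-MDS and $\Psi$ is linear, then the encoder whose $i$-th symbol is
$\big(G(m)_i,\;G'(q)_i+\Psi(m)_i\big)$ is $L$-MDS. In particular, interleaving
preserves the property.
\end{observation}

Indeed, in a solution the first components force all the $m_j$ to be equal. The terms
$\Psi(m_j)$ then cancel, and the second components force all the $q_j$ to be equal.

There are at most $2^{(L+2)n}$ patterns. We fix
\[\sigma:=(L+3)n+2,\]
so that a failure probability of $2^{-\sigma}$ per pattern gives at most $2^{-n-2}$
in total.

\section{Linear-Size Encoders}\label{sec:enc}

The results of this section hold for all $1\le k\le n$.

\subsection{Arithmetic Circuits}

Consider a directed acyclic graph with $k$ sources, $n$ sinks and a vector $w$ of edge
weights. The sources hold the message, and every other vertex computes the weighted sum
of its in-neighbors. This defines an encoder $G(w)$ of width one.

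\begin{lemma}[A universal network]\label{lem:net}
There is an explicit such graph with $O(n)$ edges and the following property. For every
$k$-connected pattern $E$ and over every field, some $\ell k\times\ell k$ minor of
$M_E(G(w))$ is a nonzero polynomial in $w$, of degree at most $\delta=O(n^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Choose the weights at random from a set of $2^\sigma\delta$ field elements. By
Lemma~\ref{lem:net} and a union bound, with positive probability $G(w)$ avoids all
$k$-connected patterns.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Fix $\ell$. Condition \eqref{eq:conn} depends only on $k$ and on the numbers
$n_S=|\{i:E_i=S\}|$, and it is a finite system of homogeneous linear inequalities in
them. By Gordan's lemma, the nonnegative integer solutions of such a system are the sums
of finitely many nonzero generators. Call these generators, for all $\ell\le L$,
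\emph{atoms}. They depend only on $L$.

We view an atom $\alpha$ as a $k_\alpha$-connected pattern $E^\alpha$ of some length
$n_\alpha$. A partition with two parts shows that $n_\alpha\ge k_\alpha$, and hence
$n_\alpha\ge1$. By Theorem~\ref{thm:bgm} and Proposition~\ref{prop:char}, some
$n_\alpha\times k_\alpha$ matrix $G^\alpha$ over an extension field avoids $E^\alpha$.
(This is trivial if $k_\alpha=0$.)

For each atom $\alpha$, the network contains the following.
\begin{itemize}
\item There are $n$ \emph{gadgets}. Each is a complete bipartite graph directed from
$k_\alpha$ left vertices to $n_\alpha$ right vertices.
\item For each $j\le k_\alpha$ there is an $n$-superconcentrator. Its first $k$ inputs
are the sources, and its outputs are the $j$-th left vertices of the gadgets.
\item For each $j\le n_\alpha$ there is an $n$-superconcentrator. Its inputs are the
$j$-th right vertices of the gadgets, and its outputs are the sinks.
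\end{itemize}
There are $O(n)$ edges. So the entries of $G(w)$ have degree $O(n)$, and the minors have
degree $O(n^2)$.

It remains to find, for a given $E$, one choice of weights that avoids it. Write $E$ as
a sum of atoms, with $u_\alpha\le n$ copies of $\alpha$. Partition the sources into sets
$I_{\alpha,j}$ ($j\le k_\alpha$) of size $u_\alpha$. Partition the sinks into sets
$O_{\alpha,j}$ ($j\le n_\alpha$) of size $u_\alpha$, so that $E_i=E^\alpha_j$ for
$i\in O_{\alpha,j}$. Give the first $u_\alpha$ gadgets of $\alpha$ the weights
$G^\alpha$. Join $I_{\alpha,j}$ to their $j$-th left vertices, and their $j$-th right
vertices to $O_{\alpha,j}$, by disjoint paths of weight one. Set all other weights to
zero.

However the paths pair up their endpoints, $G(w)$ is now a direct sum of matrices
$G^\alpha$, and $E$ restricts to $E^\alpha$ on each summand. So $G(w)$ avoids $E$.
\end{proof}

\subsection{Boolean Circuits}

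\begin{theorem}\label{thm:bool}
A randomized polynomial-time algorithm outputs an encoder over one of the fields $K_j$,
with symbols of $\poly(n)$ bits, together with a linear-size circuit for it. The encoder
is $L$-MDS with probability at least $1-2^{-n-1}$.
\end{theorem}

\begin{proof}
Take $V\in\F_2^{r\times t}$ from Lemma~\ref{lem:V}, and set $h=2Lrn$ and $a=h(t+r)$. Let
$F_0$ be the smallest field of the tower with $|F_0|\ge2^\sigma Lka$. Its degree is
$O(n)$. Let $K\supseteq F_0$ be the smallest field of the tower with degree
$f\ge2t\delta$.

Let $G_1,\dots,G_t$ be copies of the network of Lemma~\ref{lem:net} over $K$, whose
weights are independent uniform powers of $x$. Each copy fails to avoid a given
$k$-connected pattern with probability at most $\delta/f\le1/(2t)$. So at least $\sigma$
copies fail with probability at most $t^\sigma(2t)^{-\sigma}=2^{-\sigma}$. Hence, except
with probability $2^{-n-2}$,
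\begin{equation}\label{eq:few}
\text{every $k$-connected pattern is avoided by all but at most $\sigma$ of }G_1,\dots,G_t.
\end{equation}

Add $r$ \emph{spare} copies $G_{t+1}=\dots=G_{t+r}=0$, and put
$\widetilde V=V\oplus I_r$. For a $2hrn\times2hrk$ matrix $Z$, define
\[G_Z=I_h\otimes\bigoplus_{s=1}^{t+r}G_s\;+\;
(I_h\otimes\widetilde V^\top\otimes I_n)\,Z\,(I_h\otimes\widetilde V\otimes I_k).\]
This is an encoder of width $a$, whose $i$-th symbol collects the $i$-th outputs of all
copies. We prove the next lemma below.

\begin{lemma}[Repair]\label{lem:repair}
Assume \eqref{eq:few}. For every $k$-connected pattern $E$ there is a matrix $Z$ over the
algebraic closure $\overline K$ such that $G_Z$ avoids $E$.
\end{lemma}

By the lemma, some maximal minor of $M_E(G_Z)$ is a nonzero polynomial in the entries of
$Z$, of degree at most $Lka$. Choose these entries uniformly from $F_0$. Then $G_Z$ is
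$L$-MDS, except with a further probability of $2^{-n-2}$.

The networks and the maps built from $\widetilde V$ cost $O(htnf)$ XORs. Applying $Z$
takes $O(h^2r^2n^2)$ multiplications by elements of $F_0$, each of cost $O(nf)$. Since
$r\ge n^2$, we have $hr^2n^2=O(r^3n^3)=O(t)$, so this also costs $O(htnf)$. The total is
$O(naf)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
We work over $\overline K$ and first describe the system without the factor $I_h$. For one
copy, write the messages $m_1,\dots,m_\ell$ as the columns of a $k\times\ell$ matrix. Let
$\Pi:\overline K^{n\times\ell}\to Q$ be the quotient by the subspace of matrices that obey
$E$ when a zero column with index $0$ is added. The solutions for copy $s$ form the kernel
of $A_s:X_s\mapsto\Pi(G_sX_s)$.

Let $S\subseteq[t]$ be the set of $s$ for which $A_s$ is not injective, and call the other
indices in $[t]$ \emph{good}. By \eqref{eq:few}, $|S|\le\sigma<t$. Put
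$A'=\bigoplus_{s\le t}A_s$. Then
\begin{equation}\label{eq:ker}
\dim\ker A'\le\sigma k\ell\le\sigma^2\le r.
\end{equation}

Stack $X_1,\dots,X_{t+r}$ into a matrix $X$ with $\ell$ columns, and let $\cX$ be the space
of these matrices. Define maps $\cX\to Q^{t+r}$ by
\[A=\bigoplus_{s\le t+r}A_s,\qquad
P_Y(X)=\Pi\big((\widetilde V^\top\otimes I_n)\,Y\,(\widetilde V\otimes I_k)X\big).\]
Here $Y$ ranges over the $2rn\times2rk$ matrix units, and $\Pi$ acts on each copy.

\begin{claim}\label{clm:shrunk}
Every subspace $\cU\subseteq\cX$ satisfies
$\dim\big(A(\cU)+\sum_YP_Y(\cU)\big)\ge\dim\cU$.
\end{claim}

\begin{proof}
Let $W\subseteq\overline K^\ell$ be the span of all rows of all the matrices
$(\widetilde V\otimes I_k)X$ with $X\in\cU$. Write $W^p$ for the space of $p\times\ell$
matrices with rows in $W$. Put
\[Q_W=\Pi(W^n),\qquad N=\mathrm{rowspace}(V)\otimes Q_W\subseteq Q_W^t.\]
The matrices $Y(\widetilde V\otimes I_k)X$ span $W^{2rn}$, so
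$\sum_YP_Y(\cU)=N\oplus Q_W^r$.

Let $\cU'$ be the projection of $\cU$ to the first $t$ copies. The spare components of any
$X\in\cU$ lie in $W^k$, so $\dim\cU\le\dim\cU'+rk\dim W$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
\dim\big(A'(\cU')+N\big)+r\,(\dim Q_W-k\dim W)\ge\dim\cU'.
\end{equation}
Every $A_s$ maps $W^k$ into $Q_W$, and it does so injectively when $s$ is good. Hence
$\dim Q_W\ge k\dim W$, and there are two cases.

\begin{itemize}
\item \textbf{Case 1: $\dim Q_W>k\dim W$.} The second term of \eqref{eq:goal} is at least
$r$. By \eqref{eq:ker}, the first is at least $\dim\cU'-r$.

\item \textbf{Case 2: $\dim Q_W=k\dim W$.} Now $A_s(W^k)=Q_W$ for good $s$. Let
$\cU_0=\{X\in\cU':A'X\in N\}$, and take $X\in\cU_0$. For good $s$ we have $A_sX_s\in Q_W$, so
$X_s\in W^k$ by injectivity. The rows of $(V\otimes I_k)X$ lie in $W$, and the columns of $V$
indexed by $S$ are independent. Reducing modulo $W$ shows that $X_s\in W^k$ for $s\in S$ too.
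Thus $\cU_0$ lies in the kernel of the map
\[(W^k)^t\longrightarrow Q_W^t/N\]
induced by $A'$. This map is onto: $N$ projects onto $Q_W^S$ by the same independence, and
$A'$ covers the good coordinates. Since $(W^k)^t$ and $Q_W^t$ have equal dimension, the kernel
has dimension $\dim N$. Therefore
\[\dim\big(A'(\cU')+N\big)=\dim\cU'-\dim\cU_0+\dim N\ge\dim\cU'.\]
\end{itemize}
This proves \eqref{eq:goal}.
\end{proof}

Let $\cY=\sum_YP_Y(\cX)$ and $\cX_1=A^{-1}(\cY)$. Then $\dim\cY\le2rn\ell\le h$. By
Claim~\ref{clm:shrunk}, Theorem~\ref{thm:nc} applies to the maps $A,P_Y:\cX_1\to\cY$. It gives
matrices $\Gamma_Y$ such that $I_h\otimes A+\sum_Y\Gamma_Y\otimes P_Y$ is injective on
$\overline K^h\otimes\cX_1$. Any kernel vector in $\overline K^h\otimes\cX$ is sent into
$\overline K^h\otimes\cY$ by $I_h\otimes A$, so it lies in $\overline K^h\otimes\cX_1$ and is
zero. This kernel is the space of solutions of $E$ for $G_Z$, where
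$Z=\sum_Y\Gamma_Y\otimes Y$.
\end{proof}

\section{List Decoding in Linear Time}\label{sec:dec}

From now on $k\le Rn$. Put $\gamma=(1-R)/(L+1)$, so that $n-e\ge k+\gamma n$. A set of
positions is \emph{large} if it has size at least $k+\gamma n/2$. Two words are \emph{close}
if they agree in at least $n-e$ positions.

\begin{definition}[Tractable encoders]
An $\F_2$-linear encoder with symbols of $\poly(n)$ bits is \emph{tractable} if:
\begin{enumerate}
\item It has a linear-size circuit.
\item For every large set $I$, a linear-size circuit recovers the message from the symbols in
$I$, and this circuit can be found in time $\poly(n)$.
\item The messages whose codewords are close to a given word can be listed deterministically
in time $\poly(n)$.
\end{enumerate}
\end{definition}

We often decode in layers. Suppose that each symbol is split into parts, and that the
$\tau$-th parts form a word determined by values $u_1,\dots,u_\tau$. The admissible values of
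$u_\tau$ may depend on the earlier ones. Given $y$, the \emph{agreement set} of a prefix
$(u_1,\dots,u_\tau)$ is the set of positions where the first $\tau$ parts all match $y$. The
prefixes whose agreement sets have size at least $n-e$ form the \emph{decoding tree}. We bound
its size by the method of Gopalan, Guruswami and Raghavendra \cite{GGR11}.

\begin{lemma}\label{lem:tree}
Suppose that after any fixed prefix, different values for the next layer give words that do
not agree on a large set. If every node of the decoding tree has at most $\Lambda\ge1$
children, then the tree has at most $\Lambda^{2/\gamma}$ leaves.
\end{lemma}

\begin{proof}
Let a node with agreement set $I$ have two children, with sets $I'$ and $I''$. Then
$|I\setminus I'|\ge|I''|-|I'\cap I''|>\gamma n/2$. So every path contains at most $2/\gamma$
nodes with more than one child.
\end{proof}

Hence, if each of $\poly(n)$ such layers can be list decoded in polynomial time, so can the
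whole word. In particular, an interleaving of $\poly(n)$ tractable encoders is tractable.

\subsection{A Generic Transformation}

\begin{theorem}\label{thm:transform}
Suppose we are given an $L$-MDS encoder over some $K_j$, with symbols of $\poly(n)$ bits and a
linear-size circuit. Then a randomized polynomial-time algorithm outputs an encoder with the
same $n$ and $k$ that is tractable and $L$-MDS with probability at least $1-2^{-n-2}$.
\end{theorem}

We first deduce the main theorem. The slow decoder is called only when it will expose a new
corrupted position, as in dispute control for multiparty protocols \cite{BH06}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:bool} and~\ref{thm:transform} give a tractable $L$-MDS encoder $C_1$, except
with probability $2^{-n}$. Let its symbols have $b_1$ bits. Let $C_2$ interleave
$\lambda=\lceil\log n\rceil$ copies of $C_1$, storing corresponding bits in one machine word. A
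circuit for $C_1$ then runs on all these copies in $O(nb_1)$ word operations.

Let $C$ interleave $M$ copies of $C_2$. Here $M=\poly(n)$ is at least $n$ times the time needed
to list decode $C_2$ and to find a recovery circuit. The first two claims of the theorem follow
from Observation~\ref{obs:closure} and the construction, with $b=M\lambda b_1$.

To decode, we explore the decoding tree whose layers are the copies of $C_2$. Every node has at
most $L$ children, so by Lemma~\ref{lem:tree} there are $O(1)$ leaves and $O(M)$ nodes. At a
node with agreement set $I$ we proceed as follows.
\begin{enumerate}
\item Apply the recovery circuit for $I$ to the next layer of $y$, and re-encode the result.
\item If it matches $y$ on all of $I$, then it is the only child, because any child agrees with
it on a large set. Its agreement set is again $I$.
\item Otherwise, every child has a smaller agreement set. Find the children by list decoding
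$C_2$, and build their recovery circuits.
\end{enumerate}
Step 3 occurs at most $n$ times on each path, so it costs $O(M)$ in total. The other steps, and
writing out the leaves at depth $M$, cost $O(Mnb_1)=O(nb/\log n)$.
\end{proof}

Theorem~\ref{thm:transform} uses two auxiliary codes, which we construct in the next two
subsections. The first is fast but not $L$-MDS.

\begin{lemma}\label{lem:fast}
A tractable encoder over $\F_2$ can be constructed in time $\poly(n)$.
\end{lemma}

The second is $L$-MDS but not fast. For $\alpha_1,\dots,\alpha_n,g\in K$, the folded
Reed--Solomon encoding \cite{GR08} of a polynomial $q$ has symbols
$\mathrm{FRS}(q)_i=(q(\alpha_ig^u))_{0\le u<s}$.

\begin{lemma}\label{lem:frs}
There are constants $s$ and $c$ as follows. Let $K=K_j$ have degree between $cn$ and
$\poly(n)$, and choose $\alpha_1,\dots,\alpha_n,g\in K$ uniformly. With probability at least
$1-2^{-n-2}$:
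\begin{enumerate}
\item On polynomials of degree less than $ks$, the encoder $\mathrm{FRS}$ is $L$-MDS.
\item Distinct polynomials of degree at most $ks$ agree in at most $k$ symbols. Those whose
encodings are close to a given word can be listed in time $\poly(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transform}]
Let $G_1$ be the given encoder, and let $G_0$ be the one from Lemma~\ref{lem:fast}. Extending
scalars acts on bits as an interleaving. So, after extending scalars and interleaving, we may
assume that both have the same width $a$ over a field $K=K_j$ that is large enough for
Lemma~\ref{lem:frs}. Let $f$ be the degree of $K$. Let $B$ be the least power of three that
exceeds both $Lka$ and $(nkasf)^2$. Put $K'=K[\xi]/(\xi^B-x)$, and define over $K'$
\[G=G_0+\xi G_1.\]

\emph{The encoder $G$ is $L$-MDS.} For a $k$-connected pattern $E$ we have
$M_E(G)=M_E(G_0)+\xi M_E(G_1)$. Pick a nonzero maximal minor of $M_E(G_1)$. It is the leading
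coefficient of the corresponding minor of $M_E(G)$, viewed as a polynomial in $\xi$ over $K$.
That polynomial has degree at most $Lka<B$. The elements $1,\xi,\dots,\xi^{B-1}$ are independent
over $K$, so its value is nonzero.

\emph{The piggyback.} Write $m=\sum_{\tau<B}m_\tau\xi^\tau$ with $m_\tau\in K^{ka}$, and put
$m_{-1}=x\,m_{B-1}$. The coefficient of $\xi^\tau$ in $G(m)$ is
\begin{equation}\label{eq:layers}
G_0(m_\tau)+G_1(m_{\tau-1}),\qquad 0\le\tau<B.
\end{equation}
Let $\psi_1,\dots,\psi_{ka}$ be the coordinates of $m_{-1}$. A message of the new code consists
of $m$ and polynomials $q_1,\dots,q_{ka}\in K[X]$ of degree less than $ks$. Its $i$-th symbol is
\[\Big(G(m)_i,\ \mathrm{FRS}(q_1+\psi_1X^{ks})_i,\ \dots,\
\mathrm{FRS}(q_{ka}+\psi_{ka}X^{ks})_i\Big).\]
This is an encoder of width $aB+kas$ over $K$, of rate exactly $k/n$. It is $L$-MDS by
Observation~\ref{obs:closure}.

\emph{Tractability.} The folded part has $nkasf$ bits, so any linear map on it costs $O(B)$ XORs.
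Together with \eqref{eq:layers}, this gives a linear-size encoding circuit. A large set has more
than $k$ positions. From these we recover the polynomials $q_j+\psi_jX^{ks}$, and hence $m_{-1}$.
We then recover $m_0,m_1,\dots$ in order, each by subtracting $G_1(m_{\tau-1})$ and applying the
recovery circuit of $G_0$. This costs $O(Bnaf)$ in total.

For list decoding we take the $ka$ folded words as the first layers, followed by the $B$ words
\eqref{eq:layers}. Given the earlier layers, each of the latter is a codeword of $G_0$ plus a known
word. By Lemmas~\ref{lem:tree} and~\ref{lem:frs}, the decoding tree can be explored in polynomial
time. We output the complete branches that satisfy $m_{-1}=x\,m_{B-1}$.
\end{proof}

\subsection{The Fast Auxiliary Code}

This is a version of the construction of \cite{AEL95} in which all $d$-tuples of positions replace
the expander. Such codes are list decoded by more refined methods in \cite{JMST25,ST25}. Since our
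symbols are long, a constant number of guesses is enough.

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
Fix $T\ge16/\gamma$ and the corresponding $\beta$ in Lemma~\ref{lem:exp}. Let $d$ be a large
constant with $\exp(-\gamma^2d/8)\le\beta/2$, and put $k_0=\lceil(k/n+\gamma/4)d\rceil\le d$. By
Hoeffding's inequality, for any large set $I$, all but a $\beta/2$ fraction of the tuples in $[n]^d$
have at least $k_0$ entries in $I$. Call these tuples \emph{rich}.

Let $\nu=n^dk_0d$. We view $u\in\F_2^\nu$ as having one block in $\F_{2^d}^{k_0}$ for each tuple
$(i_1,\dots,i_d)$. Encode each block with a Reed--Solomon code of length $d$ over $\F_{2^d}$, and
send its $j$-th \emph{piece} to position $i_j$. This defines a word $\Phi(u)$ with symbols of
$b_0=d^2n^{d-1}$ bits. Let $H$ be an expander matrix for the next power of two above $\nu$,
restricted to $\nu$ columns. It has $\nu'\le2\nu/T\le\gamma\nu/8$ rows.

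\begin{claim}\label{clm:stage}
Suppose $z=Hu$ is known. Then $O(nb_0)$ XORs recover $u$ from the symbols of $\Phi(u)$ in any large
set. Moreover, given $y$, all $u$ with $Hu=z$ and $\Phi(u)$ close to $y$ can be listed in time
$\poly(n)$.
\end{claim}

\begin{proof}
For the first statement, interpolate the blocks of the rich tuples and apply item 1 of
Lemma~\ref{lem:exp}.

For the second, fix such a $u$. Let $I$ be the set of positions where $\Phi(u)$ and $y$ agree, and
define rich tuples with respect to $I$. We maintain a set $J\supseteq I$, starting from $J=[n]$. Call
a rich tuple \emph{dirty} if its $j$-th piece in $y$ is wrong for some $j$ with $i_j\in J$.

Suppose that more than $\beta n^d/2$ tuples are dirty. By averaging, there are an index $j$ and values
for the other $d-1$ entries such that more than $\beta n/(2d)$ choices of $i_j\in J$ give a rich tuple
with a wrong $j$-th piece. These $i_j$ are outside $I$, so $k_0$ of the fixed entries lie in $I$. Guess
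$j$, the fixed entries, and those $k_0$ among them. From these $k_0$ pieces we interpolate the blocks of
all $n$ tuples obtained by varying $i_j$. We then delete from $J$ every $i_j$ whose piece is wrong. This
deletes more than $\beta n/(2d)$ positions, none of them in $I$.

After at most $2d/\beta$ rounds, at most $\beta n^d/2$ tuples are dirty. Now interpolate each block from
$k_0$ pieces at positions in $J$, setting it to zero if there are too few. The result is correct on every
rich tuple that is not dirty, so it differs from $u$ in at most $\beta\nu$ bits. Item 2 of
Lemma~\ref{lem:exp} then recovers $u$ using $z$. There are only $\poly(n)$ sequences of guesses, so we try
them all and check each output.
\end{proof}

It remains to supply the syndromes, which we do by storing each one in the preceding layer. A message is
$(m_1,\dots,m_n)$ with $m_\tau\in\F_2^{\nu-\nu'}$. Put $z_{n+1}=0$, and for $\tau=n,\dots,1$ put
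$u_\tau=(m_\tau,z_{\tau+1})$ and $z_\tau=Hu_\tau$. The $i$-th symbol is
\[\big(z_1,\Phi(u_1)_i,\dots,\Phi(u_n)_i\big),\]
which has $a_0=\nu'+nb_0$ bits. This map has a linear-size circuit. Its first layer is a repetition code,
and each layer reveals the syndrome of the next. So Claim~\ref{clm:stage} and Lemma~\ref{lem:tree} give
the recovery circuits and the list decoder.

Finally, $b_0(k+\gamma n/4)\le\nu\le nb_0$, and hence $\nu'\le\gamma nb_0/8$. The dimension is therefore
\[n(\nu-\nu')\ge nb_0(k+\gamma n/8)\ge knb_0+n\nu'\ge ka_0.\]
Fixing the surplus message bits to zero gives a tractable encoder of width $a_0$.
\end{proof}

\subsection{The Optimal Auxiliary Code}

\begin{proof}[Proof of Lemma~\ref{lem:frs}]
Let $\rho=\lceil3/\gamma\rceil$, and let $s\ge3\rho/\gamma$ be an odd constant.

For the first item, regard the $\alpha_i$ as indeterminates and specialize $g$ to a primitive $s$-th root
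of unity $\omega$. Write $q(X)=\sum_{v<s}X^vq_v(X^s)$ with $\deg q_v<k$. Then
\[q(\alpha_i\omega^u)=\sum_{v<s}\omega^{uv}\alpha_i^v\,q_v(\alpha_i^s).\]
Up to an invertible map on each symbol, this is an interleaving of Reed--Solomon codes with the
algebraically independent points $\alpha_i^s$. By Theorem~\ref{thm:bgm} it is $L$-MDS. So for each
$k$-connected pattern $E$, some maximal minor of $M_E(\mathrm{FRS})$ is a nonzero polynomial in the
$\alpha_i$ and $g$.

Multiply together these minors, the pairwise differences of the $ns$ points $\alpha_ig^u$, and the pairwise
differences of $1,g,\dots,g^{ks}$. The product is nonzero and has degree $2^{O(n)}$. For large $c$ it
vanishes with probability at most $2^{-n-2}$. Assume that it does not. Then the first item holds, and so
does the bound on agreements in the second.

For list decoding we use the method of Guruswami and Wang \cite{GW13}. Given $y$, find polynomials
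$U_0,\dots,U_\rho$, not all zero, with $\deg U_0\le ns/\rho+ks$ and $\deg U_j\le ns/\rho$ for $j\ge1$, such
that
\[U_0(\alpha_ig^u)+\sum_{j=1}^{\rho}U_j(\alpha_ig^u)\,y_{i,u+j-1}=0
\qquad(i\in[n],\ 0\le u\le s-\rho).\]
They exist because there are more than $ns$ unknowns. If $\mathrm{FRS}(q)$ is close to $y$, then the
polynomial $U_0(X)+\sum_jU_j(X)q(g^{j-1}X)$ has at least $(k+\gamma n)(s-\rho+1)>ks+ns/\rho$ roots. So it is
zero, and some $U_j$ with $j\ge1$ is nonzero.

This identity confines $q$ to an affine space. Suppose a nonzero difference of two of its elements has lowest
term $X^v$. Comparing lowest terms shows that $g^v$ is a root of a fixed nonzero polynomial of degree less
than $\rho$. Fewer than $\rho$ values of $v\le ks$ are possible, so the space has dimension less than $\rho$.

Each close $q$ is determined by its agreement set. Within this space it is therefore determined by fewer than
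$\rho$ of those positions. We try all sets of fewer than $\rho$ positions, solve the linear systems, and keep
the unique solutions that are close to $y$.
\end{proof}

\end{document}
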